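\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\setS{\mathbb{S}}
\def\K{{\cal K}}
\def\dd{{\rm d}}
\def\ii{{\rm i}}
\def\ff{{\rm f}}
\def\cs{{\rm cs}}

\begin{document}

\title{Exact Saddle Points and Selection Rules for Topology Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth, non-degenerate complex solutions of the Einstein
equations with dust which join compact spaces of different topology. They
give the exponents of the semi-classical Green functions without any gradient
expansion. For shear-free dust we find a necessary and sufficient selection
rule: two spaces of constant curvature can be joined if and only if they have
the same sign of curvature, comoving volume, $\eta$ invariant modulo one and
Bloch invariant. Thus the torus can turn into the Hantzsche-Wendt space and
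the dodecahedral space into a lens space, whereas the spherical to hyperbolic
transition of Martin, Pinto-Neto and Soares has no saddle point of this kind.
With shear, the curvature can change sign. We prove this for transitions from
$\setS^1\times\setS^2$ to the product of a circle and a hyperbolic surface,
and calculate their action exactly. We also show that, with a dust clock, no
smooth topology changing solution obeys the Kontsevich-Segal-Witten condition.
\end{abstract}

\maketitle

\section{Introduction}

Whether the topology of space can evolve is one of the oldest questions of
quantum gravity. A regular and causal Lorentzian space-time cannot
interpolate between two distinct closed three-manifolds~\cite{Ge}. A
semi-classical description must therefore use more general geometries, for
example degenerate~\cite{Horo} or complex~\cite{LS} ones. Selection rules are
known for Lorentzian cobordisms with spinors~\cite{GH}, and in $2+1$
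dimensions, where the problem is to extend a flat connection over the
interpolating manifold~\cite{W89,AH}.

In four-dimensional cosmology, the question was studied in Ref.~\cite{LMPS}
by letting the curvature parameter $\K$ of a Friedmann Universe depend on
time, with dust as a clock. The classical geometry of such metrics has
recently been analyzed in Ref.~\cite{GM}. Martin, Pinto-Neto and
Soares~\cite{MPS} calculated Green functions for this model at second order
in spatial gradients. They concluded that flat sections take part in no
transition, that a complex metric allows $\K=+1$ to turn into $\K=-1$, and
that this direction is favored at late times. Their calculation detects the
topology only through the sign of the curvature and, as they point out, it
cannot treat transitions at fixed $\K$. It also does not exhibit a
four-manifold on which the transition takes place.

Our aim is to remove the gradient expansion and to work on genuine
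four-manifolds. Let $\Sigma_\ii$ and $\Sigma_\ff$ be closed, connected,
oriented Riemannian three-manifolds, and let $T$ be the time elapsed on the
dust clock. The semi-classical Green function has the form
\begin{equation}
\label{green}
G(\Sigma_\ff,\Sigma_\ii;T)\simeq\sum C\,{\rm e}^{iS/\hbar},
\end{equation}
where $S$ is the action of a complex solution with these boundary values. We
study which solutions exist and what their actions are. The prefactors $C$
depend on a measure and on an integration contour, and will not be
calculated.

A space of constant curvature has a scale factor $a>0$, a volume $y=Va^3$ and
a scalar curvature $R=6\K/a^2$, where $\K=0,\pm1$ and we set $V=1$ if $\K=0$.
Two further invariants will appear. One is the invariant $\eta$ of Atiyah,
Patodi and Singer~\cite{APS}. The other is the Bloch invariant
$\beta$~\cite{NY,Neu}. For $\K=-1$, the holonomy sends the fundamental class
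to $H_3({\rm PSL}(2,\C))$, and $\beta$ is its image in the Bloch group
${\cal B}(\C)$. For $\K\geq0$ we put $\beta=0$. (The homology of a group is
always taken with integer coefficients and the discrete topology.) Our main
result is that isotropic solutions obey the rule
\begin{equation}
\label{rule}
\K_\ii=\K_\ff,\qquad V_\ii=V_\ff,\qquad
\eta_\ii-\eta_\ff\in\Z,\qquad \beta_\ii=\beta_\ff,
\end{equation}
and that every transition which obeys it is realized by an exact solution. We
then show that anisotropic solutions can reverse the sign of $R$.

Several tools are borrowed. Producing complex solutions by immersing a real
manifold in a holomorphic one is described by Witten~\cite{W21}, and
Horowitz~\cite{Horo} used pull-backs to obtain degenerate topology changing
solutions. We avoid degeneracy by means of Gromov's convex
integration~\cite{Gr,EM}. The use of $\eta$ as an obstruction follows Long
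and Reid~\cite{LR}, who applied it to boundaries of real hyperbolic
four-manifolds. The group homology comes from the theory of scissors
congruences~\cite{Du}. To our knowledge, the rule~(\ref{rule}) and the
solutions constructed here are new.

The plan is the following. Section II defines the complex solutions and
establishes an existence criterion. Section III treats the isotropic case,
first in general and then for flat and for curved sections. Section IV
presents the transitions which change the sign of $R$ and discusses the
results. Section V contains the conclusions.

\section{Complex histories for gravity with dust}

We use the dust of Ref.~\cite{MPS} with no potential. In terms of the
velocity potential $\chi$ and the particle mass $m$, the clock is $t=\chi/m$
and the velocity is $u^\mu=-g^{\mu\nu}\partial_\nu t$. If $\rho$ is the mass
density and $\epsilon=\sqrt{-g}\,\dd^4x$, the action reads
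\begin{equation}
\label{action}
S=\int_W\Bigl[\frac{{}^{(4)}R}{2\kappa}
-\frac{\rho}{2}\bigl(g^{\mu\nu}\partial_\mu t\,\partial_\nu t+1\bigr)\Bigr]
\epsilon-\frac1\kappa\int_{\partial W}(\nabla_\mu u^\mu)\,\iota_u\epsilon .
\end{equation}
The field equations are
\begin{equation}
\label{eom}
G_{\mu\nu}=\kappa\rho\,u_\mu u_\nu,\qquad u^\mu u_\mu=-1,\qquad
\dd(\rho\,\iota_u\epsilon)=0 .
\end{equation}
A {\em history} is a compact, connected, oriented four-manifold $W$, with
$\partial W=\Sigma_\ff-\Sigma_\ii$, carrying a smooth complex solution
$(g,\epsilon,t,\rho)$ such that $g$ is everywhere invertible. On the two
ends, $t$ takes constant values with $t_\ff-t_\ii=T$, while $g$ and
$\iota_u\epsilon$ induce the given real metrics and their positive volume
forms. No foliation of $W$ is assumed.

By Stokes' theorem, the mass $M=\int_\Sigma\rho\,\iota_u\epsilon$ is the same
at both ends. Since ${}^{(4)}R=\kappa\rho$ and
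$\rho\epsilon=\dd(t\rho\,\iota_u\epsilon)$, the action of any history is
\begin{equation}
\label{onshell}
S=\frac{MT}{2}-\frac1\kappa\int_{\partial W}(\nabla_\mu u^\mu)\,
\iota_u\epsilon .
\end{equation}
We shall also need the index theorem of Ref.~\cite{APS}. Let $h$ be an
auxiliary real Riemannian metric on $W$, which is a product near the ends and
induces the given metrics there. The signature $\sigma(W)$ and the Pontryagin
form $p_1(h)$ then satisfy
\begin{equation}
\label{aps}
\frac13\int_Wp_1(h)=\sigma(W)+\eta_\ff-\eta_\ii .
\end{equation}

Let us now explain how to build histories. We start from a holomorphic
solution of Eqs.~(\ref{eom}) of the form
\begin{equation}
\label{model}
\dd s^2=-\dd t^2+\gamma(\tau)\quad\hbox{on}\quad{\cal T}\times Q .
\end{equation}
Here ${\cal T}$ is a disc with coordinate $\tau$ and two marked points
$\tau_\ii,\tau_\ff$, the function $t(\tau)$ has no critical point, and $Q$ is
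a connected complex three-manifold. We assume that a group ${\cal G}$ acts
holomorphically on $Q$, preserving each $\gamma(\tau)$ and its volume form,
and that the Levi-Civita connection of $\gamma(\tau)$ does not depend on
$\tau$. We also assume that $\Sigma_\ii$ is covered by local maps into $Q$,
related by elements of ${\cal G}$, which pull $\gamma(\tau_\ii)$ and its
volume form back to those of $\Sigma_\ii$, and likewise for $\Sigma_\ff$ at
$\tau_\ff$. Such maps form a section of a flat bundle with fiber $Q$. Flat
bundles with a section are classified by maps into
$Y=E{\cal G}\times_{\cal G}Q$, a space fibered over $B{\cal G}$ with fiber
$Q$, where ${\cal G}$ is discrete. Each end therefore has a class
$\langle\Sigma\rangle\in H_3(Y)$. Suppose that
\begin{equation}
\label{criterion}
\langle\Sigma_\ii\rangle=\langle\Sigma_\ff\rangle,\qquad
\eta_\ii-\eta_\ff\in\Z .
\end{equation}
We then obtain a history in three steps.

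The first step is to find $W$. Up to dimension three, the oriented bordism of
any space coincides with its homology~\cite{CF}. Hence the flat bundle and
its section extend over some cobordism $W$. They also extend over connected
sums. We can therefore make $W$ connected and, by adding copies of $\C P^2$
with either orientation, arrange that $\sigma(W)=\eta_\ii-\eta_\ff$.
Equation~(\ref{aps}) then gives $\int_Wp_1(h)=0$. On a collar of each end, we
take the section to be independent of the normal coordinate, and we let
$\tau$ leave its marked value with non-zero speed, as a function of that
coordinate alone. Extending $\tau$ arbitrarily, we get a smooth section $s$
of the flat bundle with fiber ${\cal T}\times Q$.

The second step concerns the derivative of $s$. Let $E$ be the pull-back by
$s$ of the holomorphic tangent bundle of the fibers. The derivative
$\dd s:TW\otimes\C\to E$ is an isomorphism on the collars, and we claim that
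it extends to some isomorphism over $W$. Both determinant lines are
trivialized by volume forms. The determinant of $\dd s$ is a non-zero
constant on each end, so it extends to a function on $W$ without zeros. Since
${\rm SL}(4,\C)$ is connected and has $\pi_1=\pi_2=0$, an isomorphism with
this determinant exists outside a ball. The last obstruction is a winding
number in $\pi_3({\rm SL}(4,\C))=\Z$. By the Chern-Weil formula, it is
proportional to the difference of the integrals of ${\rm tr}(F\wedge F)$ for
the two bundles, calculated with connections that agree on $\partial W$. On
$TW$ we use the connection of $h$, for which the integral vanishes by the
first step. On $E$ we use the trivial connection along $\partial_t$ plus the
Levi-Civita connection of $Q$. Then ${\rm tr}(F\wedge F)$ is the pull-back of
a holomorphic four-form on the three-dimensional manifold $Q$, and so it is
zero. This proves the claim.

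The third step makes the derivative itself invertible. Gromov's
theorem~\cite{Gr,EM} applies to an open condition on the first derivatives of
a section which is ample. This means that, when the derivative along a
hyperplane is fixed, each connected component of the allowed values of the
remaining derivative has the whole space as its convex hull. The theorem
states that a formal solution (a section with a substitute for its
derivative) which is genuine near the boundary can be deformed into a genuine
solution, with no change near the boundary. Invertibility of $\dd s$ over
$\C$ is an open condition. It is ample, because the allowed values of the
fourth derivative form either the empty set or the complement of a complex
hyperplane in $\C^4$. The second step gave a formal solution. Hence we may
take $\dd s$ to be invertible everywhere.

We finally pull Eq.~(\ref{model}) back by $s$. Invariance under ${\cal G}$
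makes the resulting fields globally defined, and $g$ is invertible because
$\dd s$ is. The tensor transformation laws follow from the chain rule, which
holds for a holomorphic function of smooth complex arguments. The pull-back
therefore solves Eqs.~(\ref{eom}). We have shown that {\em
Eq.~(\ref{criterion}) implies the existence of a history which is locally a
pull-back of the solution~(\ref{model})}. Its action follows from
Eq.~(\ref{onshell}) and requires no knowledge of $s$ in the interior.

\section{The Green function with isotropic histories}

\subsection{General derivation}

We call a history isotropic if the dust has no shear, that is, if
$\nabla_\mu u_\nu=H(g_{\mu\nu}+u_\mu u_\nu)$ for some function $H$. This
includes every solution which is locally a Friedmann metric with complex
coordinates. It also includes every real-analytic history for which
$\Sigma_\ii$ has constant curvature and a pure trace extrinsic curvature.
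Indeed, $H$ is then constant on $\Sigma_\ii$ by the momentum constraint. The
shear vanishes nearby by Cauchy-Kovalevskaya uniqueness in complex Gaussian
coordinates, and hence everywhere by analyticity.

Let us prove that Eq.~(\ref{rule}) is necessary. Choose a local complex
coframe with $g=-\dd t^2+\sum_j(e^j)^2$ and
$\iota_u\epsilon=e^1\wedge e^2\wedge e^3$. Isotropy means that
$\omega^j{}_0=He^j$. Let $D$ and $F$ be the covariant derivative and the
curvature of the spatial connection $\omega^{jk}$. Cartan's equations give
\begin{equation}
\label{cartan}
De^j=H\dd t\wedge e^j,\qquad
\Omega^j{}_0=(\dd H+H^2\dd t)\wedge e^j,\qquad
\Omega^{jk}=F^{jk}+H^2e^j\wedge e^k .
\end{equation}
The equations $G_{0j}=0$ say that $\dd H$ is proportional to $\dd t$. By the
pair symmetry of the Riemann tensor, $F$ then has no component along $\dd t$.
The equations $G_{jk}=0$ make its Ricci contraction pure trace, which in three
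dimensions forces $F^{jk}=q\,e^j\wedge e^k$ for some function $q$. The
remaining Einstein equations and the identity $DF=0$ yield
\begin{equation}
\label{system}
\kappa\rho=3(H^2+q),\qquad \dd H=-\tfrac12(3H^2+q)\dd t,\qquad
\dd q=-2Hq\,\dd t,\qquad \dd\rho=-3H\rho\,\dd t .
\end{equation}
On the ends $\dd t=0$, so $\omega$ reduces to the Levi-Civita connection and
$q=R/6$.

The last two equations are linear along any path in $W$. Each of $q$ and
$\rho$ thus vanishes everywhere or nowhere. In particular, if one end is
flat, so is the other. If $q\neq0$, define a function $a$ on $W$ as a constant
multiple of $q/\rho$, or of $1/H$ when $\rho=0$, normalized to $a_\ii$ on
$\Sigma_\ii$. In both cases $\dd a=Ha\,\dd t$. The forms $\theta^j=e^j/a$
then satisfy
\begin{equation}
\label{comoving}
D\theta^j=0,\qquad F^{jk}=\K_\ii\,\theta^j\wedge\theta^k,\qquad
\dd(\theta^1\wedge\theta^2\wedge\theta^3)=0 .
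\end{equation}
Let $a_*$ be the constant value of $a$ on $\Sigma_\ff$. The second relation
shows that $a_*^2=6\K_\ii/R_\ff$ is real. The third shows that
$a_*^3=y_\ff/V_\ii$ is positive. Therefore $a_*>0$, and it follows that
$a_*=a_\ff$, $\K_\ff=\K_\ii$ and $V_\ff=V_\ii$. In other words,
\begin{equation}
\label{charge}
R_\ff^3\,y_\ff^2=R_\ii^3\,y_\ii^2 .
\end{equation}

We next consider $\beta$. Identifying vectors with elements of the rotation
algebra, Eqs.~(\ref{comoving}) state that the two connections
\begin{equation}
\label{Apm}
{\cal A}_\pm=\omega\pm\sqrt{\K}\,\theta
\end{equation}
are flat on $W$, with group ${\rm SO}(3,\C)={\rm PSL}(2,\C)$. For $\K=-1$,
the holonomy of ${\cal A}_+$ on either end is that of the hyperbolic
structure. The two holonomies extend over $W$, so the ends have the same
class in $H_3({\rm PSL}(2,\C))$, and $\beta_\ii=\beta_\ff$.

Finally we consider $\eta$. Put on $TW\otimes\C=\C u\oplus u^\perp$ the
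connection $\dd\oplus\omega$. It has ${\rm tr}(F\wedge F)=0$, since
$F^{jk}=q\,e^j\wedge e^k$. On $\partial W$ it differs from the connection of
$h$ by the gauge transformation which fixes $T\Sigma$ and sends the unit
normal of $h$ to $u$. This transformation is triangular, hence homotopic to
one which only rescales the normal. It therefore does not change the
Chern-Simons integral. The Chern-Weil formula gives $\int_Wp_1(h)=0$, and
Eq.~(\ref{aps}) becomes
\begin{equation}
\eta_\ii-\eta_\ff=\sigma(W)\in\Z .
\end{equation}
All four conditions in Eq.~(\ref{rule}) are thus necessary.

Let us turn to the action. By a {\em trajectory} we mean a solution of
$2a\ddot a+\dot a^2+\K=0$, continued without zeros along a path in the
complex $t$ plane, which goes from $a_\ii$ at $t_\ii$ to $a_\ff$ at $t_\ff$.
According to Eqs.~(\ref{system}), any path across an isotropic history
defines one.\footnote{For $\K=0$ we define $a$ along the path by
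$\dd a=Ha\,\dd t$. If $\rho\neq0$, conservation of $M$ gives $a^3=y_\ff$ at
the end point. Since $a\propto(t-t_0)^{2/3}$, extra turns around $t_0$ select
the real cube root and leave the action unchanged. If $\rho=0$, then $H=0$
and $y_\ff=y_\ii$.} The quantity $\mu=a(\dot a^2+\K)$ is constant,
$M=3\mu V/\kappa$, and Eq.~(\ref{onshell}) gives
\begin{equation}
\label{Siso}
S=\frac{3V}{\kappa}\Bigl(\frac{\mu T}{2}-\bigl[a^2\dot a\bigr]_\ii^\ff\Bigr)
=\frac{3V}{\kappa}\int_{t_\ii}^{t_\ff}(\K a-a\dot a^2)\,\dd t .
\end{equation}
This is independent of the topology of $W$.

Conversely, a thin neighborhood of any trajectory provides a solution of the
form~(\ref{model}), with $\gamma=a^2\gamma_\K$ and $(Q,\gamma_\K)$ the
complexified space of curvature $\K$. To prove that Eq.~(\ref{rule}) is
sufficient, it only remains to deduce from it that
$\langle\Sigma_\ii\rangle=\langle\Sigma_\ff\rangle$. We shall use the
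following fact twice:
\begin{equation}
\label{Z4}
\hbox{the surjection }\Z_4\to\Z_2\hbox{ induces the zero map on }H_3 .
\end{equation}
Indeed, $H_3(\Z_2)$ is detected by $w^3$, where $w$ generates
$H^1(\Z_2;\Z_2)$. The square of $w$ is its Bockstein, which vanishes on
$\Z_4$.

\subsection{The case of flat sections}

Here $Q=\C^3$ and ${\cal G}=\C^3\rtimes{\rm SO}(3,\C)$. As $Q$ is
contractible, $H_3(Y)=H_3({\cal G})$. Let $N$ be the kernel of
$H_3({\cal G})\to H_3({\rm SO}(3,\C))$. This group has no torsion. To see it,
note that the terms $H_p({\rm SO}(3,\C);\Lambda^r_\Z\C^3)$ of the
Hochschild-Serre spectral sequence are rational vector spaces for $r\geq1$.
No differential leaves the row $r=0$, because the extension splits. Hence $N$
is an iterated extension of rational vector spaces.

We begin with a torus, adapting a standard scissors congruence
argument~\cite{Du}. If its lattice has the positive basis $v_1,v_2,v_3$, its
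class is the image in $N$ of $v_1\wedge v_2\wedge v_3\in\Lambda^3_\Z\C^3$.
Rotations do not affect this image, since they act by inner automorphisms.
Expand the $v_j$ along orthonormal axes $f_1,f_2,f_3$. A term which involves
at most two axes changes sign under a half turn about a remaining axis, so
its image is zero. The other terms have the form $xf_1\wedge x'f_2\wedge
x''f_3$. A complex rotation about $f_3$ multiplies $n_\pm=f_1\pm if_2$ by
$\lambda^{\pm1}$, for any $\lambda\neq0$. Taking $\lambda^{\pm1}=2$
multiplies $cn_\pm\wedge c'n_\pm\wedge x''f_3$ by four, so these elements
also have zero image. The same rotations show that the image of
$cn_+\wedge c'n_-\wedge x''f_3$ depends on $c,c'$ only through $cc'$. It
follows that the image of $xf_1\wedge x'f_2\wedge x''f_3$ depends on $x,x'$
only through $xx'$. The same holds for $x',x''$. Summing the terms, we find
that the class of the torus is $\Phi(\det(v_1,v_2,v_3))$, where $\Phi$ is the
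additive map which sends $x$ to the image of $f_1\wedge f_2\wedge xf_3$.

There are five other closed orientable flat manifolds~\cite{Wolf}, and their
classes also lie in $N$. Four are torus bundles over the circle. Their
rotational holonomy factors through $\Z$, and $H_3(\Z)=0$. The last is the
Hantzsche-Wendt space, whose group is
$\langle r,s\,|\,rs^2r^{-1}s^2,\ sr^2s^{-1}r^2\rangle$, with $r$ and $s$
half-turn screw motions. Its rotational holonomy factors through
$\Z_2*\Z_2$, whose third homology is detected by the projections on the two
factors. Each of the resulting maps to $\Z_2$ lifts to $\Z_4$, as the
presentation shows. The class in $H_3(\Z_2*\Z_2)$ thus vanishes by
Eq.~(\ref{Z4}).

Every flat $\Sigma$ has a $d$-fold cover which is a torus, so that
$d\langle\Sigma\rangle=\Phi(dV)=d\,\Phi(V)$. As $N$ has no torsion,
$\langle\Sigma\rangle=\Phi(V)=\Phi(1)$ for all of them. Hence
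Eq.~(\ref{rule}) is sufficient when $\K=0$.

For flat manifolds $\eta$ does not depend on the flat metric. It is an
integer, except for the third-turn and sixth-turn spaces, where it equals
$\pm2/3$ and $\pm4/3$~\cite{LR}. The torus, the half-turn, the quarter-turn
and the Hantzsche-Wendt spaces can therefore all turn into one another. The
other two, suitably oriented, can turn into each other, but not into the
first four. Since $\sqrt y$ is linear in $t$, the exact actions for $T\neq0$
are
\begin{equation}
\label{Sflat}
S=-\frac{4}{3\kappa T}\bigl(\sqrt{y_\ff}\mp\sqrt{y_\ii}\bigr)^2 .
\end{equation}

\subsection{The case of curved sections}

For $\K=\pm1$, $Q$ is the quadric $\K x_0^2+x_1^2+x_2^2+x_3^2=\K$ in $\C^4$
and ${\cal G}\cong{\rm SO}(4,\C)$. The quadric retracts onto a three-sphere,
so the sequence $H_3(Q)=\Z\to H_3(Y)\to H_3({\cal G})$ is exact. The volume
form of $Q$ is closed and invariant. Its integral is a homomorphism on
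$H_3(Y)$, which equals $V$ on $\langle\Sigma\rangle$ and has modulus $2\pi^2$
on the generator of $H_3(Q)$. As $V_\ii=V_\ff$, it is enough to show that the
two classes agree in $H_3({\cal G})$.

Choose a spin structure on each end. The holonomy then lifts to
${\rm Spin}(4,\C)={\rm SL}(2,\C)\times{\rm SL}(2,\C)$, and its components are
the holonomies of ${\cal A}_\pm$. Because ${\rm SL}(2,\C)$ is perfect, the
K\"unneth formula identifies the third homology of this product with two
copies of $H_3({\rm SL}(2,\C))$. Let $(z_+,z_-)$ be the final class minus the
initial one. We rely on the following known results~\cite{Du,Neu}. The
Bloch-Wigner sequence
\begin{equation}
0\to\Q/\Z\to H_3({\rm SL}(2,\C))\to{\cal B}(\C)\to0
\end{equation}
is exact, $\Q/\Z$ is the whole torsion subgroup, and the Chern-Simons
invariant of flat connections,
\begin{equation}
\cs({\cal A})=\frac{1}{8\pi^2}\int_\Sigma{\rm tr}\Bigl({\cal A}\wedge
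\dd{\cal A}+\frac23{\cal A}\wedge{\cal A}\wedge{\cal A}\Bigr)\in\C/\Z ,
\end{equation}
is a homomorphism on $H_3({\rm SL}(2,\C))$ which is injective on $\Q/\Z$.

Both $z_+$ and $z_-$ are torsion elements. For $\K=1$ this holds because the
fundamental groups are finite. For $\K=-1$ it holds for $z_+$ because
$\beta_\ii=\beta_\ff$, and $z_-$ is the complex conjugate of $z_+$. To
identify them, we use
\begin{equation}
\label{cs}
\cs({\cal A}_\pm)=\cs(\omega)\pm\frac{\K^{3/2}V}{4\pi^2},\qquad
4\,\cs(\omega)\equiv-3\eta\pmod\Z ,
\end{equation}
where the sign conventions play no role. The first relation results from
expanding Eq.~(\ref{Apm}) with the help of Eqs.~(\ref{comoving}). For the
second, let $\Sigma$ bound a spin four-manifold. The second Chern forms of
the two half-spinor bundles add up to $-p_1/2$, and each integrates to
$\cs(\omega)$ modulo one. Thus $4\,\cs(\omega)\equiv-\int p_1$, and
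Eq.~(\ref{aps}) applies.

Since $V_\ii=V_\ff$, the first relation gives $\cs(z_+)=\cs(z_-)$, so that
$z_+=z_-=z$. Since $\eta_\ii-\eta_\ff$ is an integer, the second gives
$4z=0$. Now the elements of $\Q/\Z$ killed by four come from the homology of
$\Z_4\subset{\rm SL}(2,\C)$, because the corresponding flat connection on the
lens space $L(4,1)$ has $\cs=\pm1/4$. So $(z,z)$ comes from a diagonal $\Z_4$
in ${\rm Spin}(4,\C)$. This subgroup projects onto a $\Z_2$ in
${\rm SO}(4,\C)$, and the image of $(z,z)$ vanishes by Eq.~(\ref{Z4}).

We have thus reached our main result. {\em If Eq.~(\ref{rule}) fails, there
is no isotropic history from $\Sigma_\ii$ to $\Sigma_\ff$ on any
four-manifold. If it holds, every trajectory is realized by an isotropic
history, and the actions of all such histories are exactly the
values~(\ref{Siso}).}

For $\mu\neq0$, the trajectories and their actions are
\begin{equation}
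\label{Scurved}
a=\K\mu\sin^2\zeta,\qquad
T=\sqrt\K\,\mu\bigl[\zeta-\sin\zeta\cos\zeta\bigr]_\ii^\ff,\qquad
S=\frac{3V}{\kappa}\Bigl(\frac{\mu T}{2}
-\sqrt\K\,\mu^2\bigl[\sin^3\zeta\cos\zeta\bigr]_\ii^\ff\Bigr).
\end{equation}
This contains all orders in the curvature. The first order is found by
evaluating the term $\K a$ of Eq.~(\ref{Siso}) on a flat trajectory, which
gives
\begin{equation}
S=-\frac{4}{3\kappa T}\bigl(\sqrt{y_\ff}\mp\sqrt{y_\ii}\bigr)^2
+\frac{9\K VT}{5\kappa}\,
\frac{a_\ff^{5/2}\mp a_\ii^{5/2}}{a_\ff^{3/2}\mp a_\ii^{3/2}}+\cdots .
\end{equation}
These are the phases of the functions $G_\pm$ of Ref.~\cite{MPS}, once the
factor $\K y^{1/3}$ written there is read as $yR$. We see that they also
describe changes of topology.

Let us give some examples. For $\setS^3/\Gamma$ one has $V=2\pi^2/|\Gamma|$.
The three-sphere can therefore turn into no other space. If $\Gamma$ is a
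group of unit quaternions, with real parts $\cos\varphi$, then up to the
choice of orientation~\cite{APS}
\begin{equation}
\eta=\frac{1}{|\Gamma|}\sum_{\Gamma\setminus\{1\}}\cot^2\frac\varphi2 .
\end{equation}
For the Poincar\'e dodecahedral space, the elements of orders $4$, $3$, $6$
and those of orders $5$ and $10$ give $\eta=(30+20/3+60+144)/120=2+1/180$.
For $L(120,1)$ one finds $\eta=119\cdot118/360=39+1/180$. Both groups have
order $120$, so the transition between these two spaces is allowed.

For $\K=-1$, consider the $d$-fold covers of a fixed space. Passing to such a
cover multiplies $V$ and $\beta$ by $d$, and also $3\eta$ modulo one, by
Eq.~(\ref{cs}). The covers thus fall into at most three classes, within which
all transitions are allowed. We count them as in Ref.~\cite{BGLM}. Take a
non-arithmetic space whose group maps onto a free group of rank two. It has
at least $d!$ subgroups of index $d$. At most $cd$ of them give the same
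manifold, where $c$ is the finite index of the group in its commensurator.
One class therefore contains at least $(d-1)!/(3c)$ distinct topologies.

\section{The Green function with anisotropic histories}

The conservation law~(\ref{charge}) was derived for dust without shear. We
now show that shear makes it possible to go from $R>0$ to $R<0$.

\subsection{General derivation}

Let $Q_2$ be the quadric $x_0^2+x_1^2+x_2^2=1$ in $\C^3$, with metric
$\gamma_2$ and area form $\varpi$. We take $Q=\C\times Q_2$,
${\cal G}=\C\times{\rm SO}(3,\C)$ and the Kantowski-Sachs metric~\cite{KaSa}
\begin{equation}
\label{KS}
\dd s^2=-\dd t^2+A^2\dd x^2+B^2\gamma_2 .
\end{equation}
The spatial connection does not depend on $A$ or $B$, as required in Sec.~II.

The initial space is $\setS^1\times\setS^2$, with a circle of length
$\ell_\ii$ and a sphere of radius $b_\ii$. It corresponds to the real points
of $Q_2$, with $x$ of period one. The final space is $\setS^1\times F_n$,
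with a circle of length $\ell_\ff$ and a surface $F_n$ of genus $n\geq2$ and
curvature $-1/b_\ff^2$. We assume that $F_n$ has an orientation reversing
isometry. Such surfaces exist in every genus. The scalar curvature goes from
$2/b_\ii^2$ to $-2/b_\ff^2$.

The points of $Q_2$ with $x_0>0$ and $x_1,x_2$ imaginary form a hyperbolic
plane. There $\gamma_2$ is minus the hyperbolic metric, and we choose the
orientation for which $\varpi$ is minus the area form. We let $x$ increase by
$L=-1/(n-1)$ around the final circle. Both ends then receive the correct
metric and a positive volume form $AB^2\dd x\wedge\varpi$ if
\begin{equation}
\label{bc}
A_\ii=\ell_\ii,\qquad B_\ii=b_\ii,\qquad
A_\ff=-(n-1)\ell_\ff,\qquad B_\ff=\pm ib_\ff .
\end{equation}

Let us check Eq.~(\ref{criterion}). Both ends have an orientation reversing
isometry, so $\eta_\ii=\eta_\ff=0$. We have $Y=B\C\times Y_2$, where $Y_2$ is
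the space built from $Q_2$ and ${\rm SO}(3,\C)$. Since $Q_2$ retracts onto
$\setS^2$, the sequence $H_2(\setS^2)\to H_2(Y_2)\to H_2({\rm SO}(3,\C))$ is
exact. The isometry of $F_n$ conjugates its holonomy by an orthogonal matrix
$P$ of determinant $-1$, or equally by $-P\in{\rm SO}(3,\C)$. The class of
$F_n$ in $H_2({\rm SO}(3,\C))$ is thus its own opposite, and
$2\langle F_n\rangle$ is a multiple of $\langle\setS^2\rangle$. Integrating
$\varpi$ fixes the multiple: $2\langle F_n\rangle=-2(n-1)\langle
\setS^2\rangle$. If we write $[x]$ for the elements of $H_1(\C)=\C$, it
follows that
\begin{equation}
\langle\Sigma_\ff\rangle=[L/2]\times2\langle F_n\rangle
=[-(n-1)L]\times\langle\setS^2\rangle
=[1]\times\langle\setS^2\rangle=\langle\Sigma_\ii\rangle .
\end{equation}
Therefore {\em every dust solution of the form~(\ref{KS}) which joins the
values~(\ref{bc}), with $AB\neq0$ along the way, gives a history from
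$\setS^1\times\setS^2$ to $\setS^1\times F_n$.}

\subsection{Explicit calculation of the action}

The field equations reduce to
\begin{equation}
2B\ddot B+\dot B^2+1=0,\qquad
\ddot AB+\dot A\dot B+A\ddot B=0,\qquad
\kappa\rho AB^2=2\dot AB\dot B+A(\dot B^2+1).
\end{equation}
They are solved by~\cite{KaSa}
\begin{equation}
B=\mu\sin^2\zeta,\qquad t=t_0+\mu(\zeta-\sin\zeta\cos\zeta),\qquad
A=\alpha(1-\zeta\cot\zeta)+\alpha'\cot\zeta ,
\end{equation}
for which $\dot B=\cot\zeta$, $M=4\pi\alpha/\kappa$ and
$\dd(\dot AB^2)/\dd t=\alpha/2$. The boundary term in Eq.~(\ref{onshell}) is
$-(4\pi/\kappa)[\dot AB^2+2AB\dot B]_\ii^\ff$, and its first part cancels
$MT/2$. The exact action of the transition is then
\begin{equation}
\label{SKS}
S=\frac{8\pi}{\kappa}\bigl[\ell_\ii b_\ii\cot\zeta_\ii
\pm i(n-1)\ell_\ff b_\ff\cot\zeta_\ff\bigr],
\end{equation}
where $\mu$, $\zeta_\ii$ and $\zeta_\ff$ are determined by
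\begin{equation}
\label{match}
\mu\sin^2\zeta_\ii=b_\ii,\qquad \mu\sin^2\zeta_\ff=\pm ib_\ff,\qquad
\mu\bigl[\zeta-\sin\zeta\cos\zeta\bigr]_\ii^\ff=T .
\end{equation}
The conditions on $A$ are linear in $\alpha,\alpha'$. They can be solved if
\begin{equation}
\Delta=(1-\zeta_\ii\cot\zeta_\ii)\cot\zeta_\ff
-(1-\zeta_\ff\cot\zeta_\ff)\cot\zeta_\ii\neq0 .
\end{equation}
The zeros of $A$ and of $\sin\zeta$ are isolated. We can thus join
$\zeta_\ii$ to $\zeta_\ff$ by an arc which avoids them, and take for
${\cal T}$ a neighborhood of this arc.

Let us show that solutions exist for all sufficiently small and all
sufficiently large $T>0$. Put $\mu=\nu^{-2}$,
$\zeta_\ii=\arcsin(\nu\sqrt{b_\ii})$ and
$\xi=\arcsin(\nu\sqrt{b_\ff}\,{\rm e}^{\pm i\pi/4})$, with $\nu$ small and
complex.

For small $T$ we choose $\zeta_\ff=\xi$. Then
$T=\frac23\nu\,(b_\ff^{3/2}{\rm e}^{\pm3i\pi/4}-b_\ii^{3/2})+O(\nu^3)$. The
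coefficient of $\nu$ is not real, hence not zero, and this holomorphic
relation can be inverted. For the same reason,
$\Delta\simeq(\zeta_\ii^3-\zeta_\ff^3)/(3\zeta_\ii\zeta_\ff)$ does not
vanish. Equation~(\ref{SKS}) gives
\begin{equation}
\label{early}
{\rm Im}\,S=\pm\frac{8\pi\sqrt{2b_\ii b_\ff}}{3\kappa T}
\bigl[\ell_\ii b_\ff-(n-1)\ell_\ff b_\ii\bigr]+O(T).
\end{equation}

For large $T$ we choose $\zeta_\ff=\pi-\xi$. Then $T=\pi\nu^{-2}+O(\nu)$, so
that $T^{-1/2}$ is an invertible holomorphic function of $\nu$ near zero, and
$\Delta\simeq\pi\cot\zeta_\ii\cot\zeta_\ff\neq0$. In this case
\begin{equation}
\label{late}
{\rm Im}\,S=\mp\frac{4(n-1)\ell_\ff}{\kappa}\sqrt{2\pi b_\ff T}
+O(T^{-1/2}).
\end{equation}
Each family consists of a complex conjugate pair. The member with
${\rm Im}\,S>0$ has the tunneling weight $\exp(-{\rm Im}\,S/\hbar)$. We do
not claim that these families exhaust the solutions of Eqs.~(\ref{match}).

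\subsection{Discussion}

We first compare our results with those of Ref.~\cite{MPS}. The absence of
transitions between flat and curved sections holds exactly for isotropic
histories, although flat sections can turn into one another. The transition
from $\K=1$ to $\K=-1$, on the other hand, is excluded by
Eq.~(\ref{charge}). The continuation used in Ref.~\cite{MPS} relates the two
local line elements through $y\to-iy$ and $R\to-R$. This leaves $R^3y^2$
unchanged, whereas that quantity has opposite signs on a spherical and on a
hyperbolic space. The Green function obtained there is therefore not the
contribution of a smooth isotropic saddle point. The underlying idea, that
complex metrics can reverse the curvature, is realized by Eq.~(\ref{SKS}).

Secondly, the saddle points favor no direction. Given any history, reverse
the orientation of $W$ and replace $t$ by $t_\ii+t_\ff-t$ and $\epsilon$ by
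$-\epsilon$. The result is a history from $\Sigma_\ff$ to $\Sigma_\ii$, with
the same $T$ and, by Eq.~(\ref{onshell}), the same action. An asymmetry
between the exponents of a transition and of its reverse can only come from
selecting different saddle points in the two cases. What does distinguish
negative curvature is the factorially large number of accessible topologies
found in Sec.~III C. The importance of such multiplicities in sums over
topologies has been stressed by Carlip~\cite{Ca}.

Thirdly, one must ask which complex metrics should be admitted. So far we
have admitted all invertible ones. An allowed isotropic transition along a
real trajectory then has a real action, and there is no exponential
suppression. Witten~\cite{W21}, building on Refs.~\cite{LS,KoSe}, has
proposed to keep only those metrics which, at each point, are diagonal in a
real basis with entries obeying $\sum_\mu|\arg\lambda_\mu|<\pi$. For a dust
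clock, the effect of this condition can be found without any symmetry, by
extending an argument which he gave for metrics depending on one variable. We
allow $T$ to be complex. Suppose that ${\rm Im}\,t$ has a critical point.
There $\dd t$ has real components $c_\mu$, and Eqs.~(\ref{eom}) require
\begin{equation}
1+\sum_\mu\frac{c_\mu^2}{\lambda_\mu}=0 .
\end{equation}
The arguments of $1$ and of the $1/\lambda_\mu$ lie in an interval of length
at most $\sum_\mu|\arg\lambda_\mu|<\pi$. These numbers thus lie in one open
half-plane, and the sum cannot vanish. So ${\rm Im}\,t$ has no critical point
and is constant on each end. Its gradient flow for $h$ identifies $W$ with
$\Sigma_\ii\times[0,1]$. This is a complex analogue of the Geroch theorem:
{\em a history which obeys the Kontsevich-Segal-Witten condition does not
change the topology.} Our topology changing solutions violate the condition,
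as does the continued metric of Ref.~\cite{MPS}, whose spatial part is
negative definite.

\section{Conclusions}

We have replaced the second order treatment of topology change in dust
cosmology by exact solutions on smooth four-manifolds. For isotropic
histories the classification is complete. A transition is possible precisely
when $\K$, $V$, $\eta$ modulo one and $\beta$ are conserved, and its action
is given by Eq.~(\ref{Siso}). This opens transitions between distinct
topologies for each of the three signs of the curvature, and it closes those
between different signs. With shear, the sign of the curvature can change,
and Eq.~(\ref{SKS}) gives the exact action of such a process.

These results concern the saddle points and their exponents. Whether they
contribute to Eq.~(\ref{green}) depends on the contour of the gravitational
path integral, and we have shown that the Kontsevich-Segal-Witten condition
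removes every smooth topology changing saddle point with a dust clock. We
have not treated singular geometries. It also remains open whether a history
with shear can join a spherical space to a hyperbolic one.

\end{document}
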